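\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Locality in Orbifold String Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lupercio, Uribe and Xicot\'encatl that the rational loop homology of an oriented global quotient orbifold is a Batalin-Vilkovisky algebra. The relations come from the fact that insertions of loops at distant points of the circle commute. We use no operads, and we do not assume the manifold case.
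\end{abstract}

\maketitle

\section{Introduction}

String topology concerns the operations on the homology of a free loop space $\LL M$ that arise from intersecting, joining and rotating loops. It began with the work of Chas and Sullivan \cite{CS}, who constructed a product $\circ$ on $H_{*+d}(\LL M)$ for an oriented $d$-manifold $M$. They combined it with the operator
$$\Delta a=\rho_*([S^1]\times a),$$
where $S^1=\R/\Z$ acts on loops by $\rho(r,\gamma)=\gamma(\,\cdot+r)$. We write $|a|=\deg a-d$ for the shifted degree.

\begin{theorem}[Chas-Sullivan \cite{CS}]\label{thm:CS}
With these operations $H_{*+d}(\LL M)$ is a Batalin-Vilkovisky (BV) algebra. That is:
\begin{itemize}
\item the product is associative and graded commutative;
\item $\Delta^2=0$;
\item the operation
$$\{a,b\}=(-1)^{|a|}\Delta(a\circ b)-(-1)^{|a|}\Delta a\circ b-a\circ\Delta b$$
is a graded Lie bracket of degree one and a derivation in each argument.
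\end{itemize}
\end{theorem}

The original proof constructs homotopies between operations on transversal chains. Cohen and Jones \cite{CJ} described the product by a Pontrjagin-Thom construction and obtained the relations from an action of the cactus operad. That route needs Voronov's comparison of cacti with framed little discs \cite{V} and Getzler's computation of the homology of the latter \cite{G}. Tamanoi \cite{T} gave a direct homotopy theoretic proof that the bracket above agrees, up to sign, with the geometric loop bracket.

Lupercio, Uribe and Xicot\'encatl defined a string product for a global quotient orbifold $[M/G]$ and proved the following extension.

\begin{theorem}[Lupercio-Uribe-Xicot\'encatl {\cite[Theorem 1.2]{LUX}}]\label{thm:main}
Let a finite group $G$ act by orientation preserving diffeomorphisms on an oriented $d$-manifold $M$. Then
$$A=H_{*+d}(\LL(M\times_GEG);\Q),$$
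with the orbifold string product $\circ$ and the rotation operator $\Delta$, is a BV-algebra.
\end{theorem}

We do not require $M$ to be compact or connected, nor the action to be effective. The algebra has a unit when $M$ is closed. It interpolates between two familiar ones:
\begin{itemize}
\item for trivial $G$ it is the rational Chas-Sullivan algebra of $M$;
\item for $M$ a point it is the center of $\Q[G]$.
\end{itemize}

The proof in \cite{LUX} builds moduli spaces of $G$-bundles over chord diagrams, performs the Pontrjagin-Thom construction over them, and ends with the theorems of Voronov and Getzler. Behrend, Ginot, Noohi and Xu \cite{BGNX} extended the result to oriented stacks by developing a bivariant theory for topological stacks.

In this paper we prove Theorem \ref{thm:main} using only the basic properties of singular homology. Theorem \ref{thm:CS} is not an input. We realize the operator $\mu_a(x)=a\circ x$ by inserting the loops of $a$ into those of $x$ at a time $t\in S^1$, changing nothing outside a short arc around $t$. Letting $t$ run around the circle gives the graded commutator $[\Delta,\mu_a]$, up to sign. Insertions on disjoint arcs commute exactly, and no short arc comes close to both $0$ and $\frac12$. This yields
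\begin{equation}\label{eq:two}
[\mu_a,\mu_b]=0,\qquad [[[\Delta,\mu_a],\mu_b],\mu_c]=0,
\end{equation}
by a cancellation that takes place simplex by simplex. The theorem follows on applying these identities to the unit.

Several ingredients are borrowed. Insertion at a variable time is a variant of the operation $*$ of \cite{CS}, and its relation to rotation is close to the main observation of \cite{T}. Capping with a Thom class and joining nearby points by short paths is used in \cite{S,HW}. The description of BV operators by triple commutators is due to Koszul \cite{Ko}. The passage from commuting operators to algebraic identities imitates Goddard's uniqueness theorem for vertex algebras (see \cite{Ka}); BV-algebras were obtained from vertex operators in \cite{LZ}. Our contribution is the local form of the insertion and the resulting proof of \eqref{eq:two}.

The plan is the following. Section \ref{sec:product} recalls the orbifold string product. Section \ref{sec:transfer} combines transfer and excision into a single map. In Section \ref{sec:insertion} we define insertion and prove \eqref{eq:two}, and in Section \ref{sec:BV} we deduce Theorem \ref{thm:main}. Section \ref{sec:comp} identifies the two special cases.

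\section{The orbifold string product}\label{sec:product}

Spaces are Hausdorff, paths are continuous, and homology is singular with rational coefficients. Commutators are graded. Our signs are those of \cite[VII.12]{D}, so that
\begin{equation}\label{eq:cap}
\begin{gathered}
(\omega'\cup\omega)\cap z=\omega'\cap(\omega\cap z),\\
(1\times\omega)\cap(y\times z)=(-1)^{\deg\omega\,\deg y}\,y\times(\omega\cap z).
\end{gathered}
\end{equation}

\subsection{Twisted paths.}
Put $E=EG$, $Y=M\times E$ and $X=Y/G$. For a right $G$-space $S$ let
$$\PP_gS=\{\gamma\colon[0,1]\to S\mid\gamma(1)=\gamma(0)g\},\qquad \PP_GS=\bigsqcup_{g\in G}\PP_gS.$$
An element $h\in G$ acts by $\gamma\mapsto\gamma h$, taking $\PP_gS$ to $\PP_{h^{-1}gh}S$. The evaluations $\ev_0,\ev_1\colon\PP_gS\to S$ are fibrations, being pullbacks of the endpoint fibration $S^{[0,1]}\to S\times S$. Consider the projections
$$\LL X\xleftarrow{\ q\ }\PP_GY\xrightarrow{\ \pi\ }\PP_GM.$$

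\begin{lemma}
The map $q$ is a principal $G$-covering, and the $G$-map $\pi$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
A lift to $Y$ of a loop in $X$ is determined by either of its endpoints. So $q$ is the pullback of the covering $Y\to X$ along evaluation. Moreover $\PP_gY=\PP_gM\times\PP_gE$, and the fibration $\PP_gE\to E$ has contractible base and fibers.
\end{proof}

Let $\tr$ be the transfer of $q$, and set
$$\theta=\pi_*\tr\colon H_*(\LL X)\to H_*(\PP_GM),\qquad \sigma=q_*\pi_*^{-1}\colon H_*(\PP_GM)\to H_*(\LL X).$$
As for any transfer,
\begin{equation}\label{eq:transfer}
\sigma\theta=|G|,\qquad \theta\sigma=\sum_{h\in G}h_*.
\end{equation}
These are the maps $\theta_*$ and $\sigma_*$ of \cite[Section 3]{LUX}. There the covering space is written as $\PP_GM\times E$; the $G$-map $(\gamma,\delta)\mapsto(\gamma,\delta(0))$ from $\PP_GY$ is a weak equivalence identifying the two descriptions.

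\subsection{The product.}
Let $N$ be an open tubular neighborhood of the diagonal $D\subset M\times M$. Let
$$u\in H^d(N,N\setminus D)\cong H^d(M\times M,M\times M\setminus D)$$
be the Thom class that restricts on each slice $\{p\}\times M$ to the orientation class at $p$. Pullbacks of $u$ will also be called $u$.

Write $P=\PP_GM$, and let $Q_D\subset Q_N$ be the preimages of $D\subset N$ under the fibration $\ev_1\times\ev_0\colon P^2\to M\times M$. This inclusion is a homotopy equivalence. The Pontrjagin-Thom collapse followed by the Thom isomorphism is the map
$$j^!\colon H_*(P^2)\to H_*(P^2,P^2\setminus Q_D)\cong H_*(Q_N,Q_N\setminus Q_D)\xrightarrow{u\cap}H_{*-d}(Q_N)\cong H_{*-d}(Q_D).$$
It is unchanged by shrinking $N$. Concatenation of paths gives $\star\colon Q_D\to P$, sending a pair with labels $g,h$ to a path with label $gh$.

\begin{definition}[{\cite[Section 3]{LUX}}]\label{def:product}
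For $y,z\in H_*(P)$ and $a,b\in H_*(\LL X)$ put
$$y\bullet z=(-1)^{d\deg y}\star_*j^!(y\times z),\qquad a\circ b=\sigma(\theta a\bullet\theta b).$$
\end{definition}

The sign is the customary one for the shifted grading; it is left implicit in \cite{LUX}.

\subsection{The unit.}
When $M$ is closed, regard $[M]$ as a class of constant paths in $\PP_1M$, and define $\mathbf 1=|G|^{-2}\sigma[M]$.

\begin{lemma}\label{lem:unit}
If $M$ is closed, then $\Delta\mathbf 1=0$ and $a\circ\mathbf 1=a$ for all $a$.
\end{lemma}

\begin{proof}
The class $\mathbf 1$ is carried by constant loops, which rotation fixes. Hence $\Delta\mathbf 1=0$.

To compute $y\bullet[M]$ we may restrict to the subfibration $P\times M\subset P^2$. On its intersection with $Q_D$ the map $\star$ is homotopic to the projection $\pr\colon P\times M\to P$. Thus
$$y\bullet[M]=(-1)^{d\deg y}\pr_*\bigl((\ev_1\times 1)^*u\cap(y\times[M])\bigr),$$
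with $u$ now viewed in $H^d(M\times M)$. Only the K\"unneth component of $u$ in $H^0(M)\otimes H^d(M)$ contributes, and it takes the value $1$ on every slice $\{p\}\times M$. So $y\bullet[M]=y$ by \eqref{eq:cap}.

Since $G$ preserves the orientation, \eqref{eq:transfer} gives $\theta\mathbf 1=|G|^{-1}[M]$. Therefore $a\circ\mathbf 1=|G|^{-1}\sigma\theta a=a$.
\end{proof}

\section{Partial coverings}\label{sec:transfer}

The product begins with a transfer and an excision. Both replace a small simplex by the sum of its lifts, and it is convenient to treat them together.

\begin{definition}
A \emph{partial covering} is a local homeomorphism $e\colon U\to W$ with a closed subset $Z\subset U$, its \emph{support}, such that $W$ is covered by good open sets. Here an open set $O\subset W$ is \emph{good} if $Z\cap e^{-1}(O)$ lies in a finite, possibly empty, union of disjoint open subsets of $U$, each mapped homeomorphically onto $O$. We call these subsets \emph{sheets}.
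\end{definition}

Call a singular simplex $s$ of $W$ \emph{small} if it lies in a good set $O$. Small simplices compute $H_*(W)$. Define $e^!s$ to be the sum of those lifts of $s$ to $U$ that meet $Z$. Two lifts that agree at one point are equal, so each lift in this sum lies in a sheet. Modulo chains in $U\setminus Z$, therefore, $e^!s$ is the sum of the lifts of $s$ to all the sheets over $O$. It follows that $e^!$ is a chain map into $C_*(U,U\setminus Z)$. For $\omega\in H^n(U,U\setminus Z)$ we obtain
$$e^\omega\colon H_*(W)\to H_{*-n}(U),\qquad e^\omega z=\omega\cap e^!z.$$

\begin{example}\label{ex:cover}
Let $\widetilde W\to W$ be a finite covering, and let $Z\subset U\subset\widetilde W$ with $Z$ closed and $U$ open in $\widetilde W$. An evenly covered neighborhood of a point of $W$ can be shrunk until each of its sheets lies in $U$ or misses $Z$. So $U\to W$ is a partial covering with support $Z$. Here $e^!$ is the usual transfer followed by $H_*(\widetilde W)\to H_*(\widetilde W,\widetilde W\setminus Z)\cong H_*(U,U\setminus Z)$.
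\end{example}

\begin{lemma}\label{lem:rules}
Let $e\colon U\to W$ be a partial covering with support $Z$, and let $\omega\in H^n(U,U\setminus Z)$.
\begin{itemize}
\item[(i)] The pullback $e_1\colon U_1\to W_1$ of $e$ along a map $f\colon W_1\to W$ is a partial covering. Its support is the preimage of $Z$ under $\bar f\colon U_1\to U$, and $e^\omega f_*=\bar f_*\,e_1^{\bar f^*\omega}$.
\item[(ii)] For a space $S$ and $y\in H_*(S)$,
$$(1_S\times e)^{1\times\omega}(y\times z)=(-1)^{n\deg y}\,y\times e^\omega z.$$
\item[(iii)] Let $e_2\colon U_2\to U$ be a partial covering with support $Z_2$, and let $\omega_2\in H^*(U_2,U_2\setminus Z_2)$. Then $ee_2$ is a partial covering with support $Z'=Z_2\cap e_2^{-1}(Z)$, and
$$e_2^{\omega_2}\,e^\omega=(ee_2)^{\omega_2\cup e_2^*\omega}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Sheets pull back to sheets. Over a good set, $e^!$ is a finite sum of chain maps induced by sections of $e$. Hence (i) and (ii) follow from the naturality of the cap and cross products and from \eqref{eq:cap}.

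For (iii), shrink a good neighborhood of a point of $W$ until each of its finitely many sheets is good for $e_2$. The sheets of $e_2$ over these are then sheets for $ee_2$. So $ee_2$ is a partial covering and $(ee_2)^!=e_2^!e^!$, where the relative map $e_2^!\colon H_*(U,U\setminus Z)\to H_*(U_2,U_2\setminus Z')$ is again the sum of lifts. A section of $e_2$ pulls $e_2^*\omega$ back to $\omega$, already at the level of cocycles. Thus
$$e_2^!(\omega\cap e^!z)=e_2^*\omega\cap e_2^!e^!z\quad\text{in } H_*(U_2,U_2\setminus Z_2).$$
Now cap with $\omega_2$.
\end{proof}

\section{Insertion of loops}\label{sec:insertion}

\subsection{The insertion operators.}
Consider the subsets
$$C=D\times E\times E\ \subset\ V=N\times E\times E$$
of $Y\times Y$. By Example \ref{ex:cover}, $V\to X\times X$ is a partial covering with support $C$. It carries the class $u\in H^d(V,V\setminus C)$. We call the points of $V$ \emph{links}.

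The two projections $N\to M$ are homotopic relative to $D$, and the two projections $E\times E\to E$ are homotopic. Fix such homotopies; they need not be equivariant. They assign to each link $v=(y,y')$ a path $\tilde\ell_v$ in $Y$ from $y$ to $y'$, whose $M$-coordinate is constant if $v\in C$. Let $\ell_v$ be its image in $X$.

Put $F=S^1\times\LL X$ and
$$U=\{(t,\alpha,\gamma,v)\in F\times\LL X\times V\mid v\text{ lies over }(\alpha(0),\gamma(t))\}.$$
The projection $e\colon U\to F\times\LL X$ is a pullback of $V\to X\times X$. So it is a partial covering, with support $Z=\{v\in C\}$.

\begin{definition}
Let $J_t\subset S^1$ be the arc $[t-\frac1{10},t+\frac1{10}]$. The \emph{insertion map} $\phi\colon U\to\LL X$ sends $(t,\alpha,\gamma,v)$ to the loop that equals $\gamma$ outside $J_t$, and that traverses on $J_t$ the five paths
$$\gamma|_{[t-\frac1{10},\,t]},\qquad \ell_v^{-1},\qquad\alpha,\qquad\ell_v,\qquad\gamma|_{[t,\,t+\frac1{10}]},$$
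each affinely reparametrized on one fifth of the arc. Set $T=\phi_*e^u$, and for $\xi\in H_*(F)$ define
$$T_\xi\colon A\to A,\qquad T_\xi x=(-1)^{d\deg\xi}\,T(\xi\times x).$$
This operator has degree $|\xi|=\deg\xi-d$.
\end{definition}

\begin{proposition}\label{prop:mult}
For every $t\in S^1$ and $a\in A$ we have $T_{[t]\times a}=\mu_a$.
\end{proposition}

\begin{proof}
The class $[t]\in H_0(S^1)$ does not depend on $t$, so take $t=0$. By Lemma \ref{lem:rules}(i) we may work with the parts $Z_0\subset U_0$ of $Z\subset U$ where $t=0$. A link $v=(y,y')$ determines the lift $\tilde\alpha\in\PP_gY$ of $\alpha$ ending at $y$, and the lift $\tilde\gamma\in\PP_hY$ of $\gamma$ starting at $y'$. This identifies $Z_0\subset U_0$ with the preimages of $Q_D\subset Q_N$ under $\pi\times\pi$. By Example \ref{ex:cover}, the class
$$\zeta=e^u(a\times x)\in H_*(U_0)\cong H_*(Z_0)$$
satisfies $(\pi\times\pi)_*\zeta=j^!(\theta a\times\theta x)$.

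Define $\psi\colon Z_0\to\PP_GY$ by the concatenation
$$\psi(\tilde\alpha,\tilde\gamma)=\tilde\alpha\star\tilde\ell_v\star\tilde\gamma\star(\tilde\ell_v^{-1}h)\in\PP_{gh}Y.$$
The maps $q\psi$ and $\phi|_{Z_0}$ differ by a fixed orientation preserving homeomorphism of $S^1$, so they are homotopic. On $Z_0$ the path $\tilde\ell_v$ has constant $M$-coordinate, so $\pi\psi$ is homotopic to $\pi\times\pi$ followed by $\star$. Hence
$$\phi_*\zeta=q_*\psi_*\zeta=\sigma\pi_*\psi_*\zeta=\sigma\star_*j^!(\theta a\times\theta x).$$
Multiplying by $(-1)^{d\deg a}$ gives $a\circ x$.
\end{proof}

\subsection{The circle action.}

\begin{proposition}\label{prop:rot}
For every $a\in A$ we have $[\Delta,\mu_a]=-T_{[S^1]\times a}$.
\end{proposition}

\begin{proof}
Let $r\in S^1$ act on $W=F\times\LL X$ by
$$(t,\alpha,\gamma)\mapsto(t-r,\ \alpha,\ \gamma(\,\cdot+r)),$$
and let $\Delta_W$ be the resulting operator of degree one on $H_*(W)$. The action lifts to $U$, leaving the link fixed, and $\phi$ is equivariant. So the pullback of $e$ along the action $S^1\times W\to W$ is $1\times e\colon S^1\times U\to S^1\times W$. On it $u$ becomes $1\times u$, and $\phi$ becomes $1\times\phi$ followed by $\rho$. Parts (i) and (ii) of Lemma \ref{lem:rules} give $\Delta T=(-1)^dT\Delta_W$.

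The circle $r\mapsto(-r,r)$ in the torus has class $-[S^1]\times[0]+[0]\times[S^1]$. Therefore
$$\Delta_W([0]\times a\times x)=-[S^1]\times a\times x+(-1)^{\deg a}\,[0]\times a\times\Delta x.$$
Applying $(-1)^{d(\deg a+1)}T$ and Proposition \ref{prop:mult}, we get
$$\Delta\mu_ax=-T_{[S^1]\times a}\,x+(-1)^{|a|}\mu_a\Delta x.\qedhere$$
\end{proof}

\subsection{Locality.}
Now let $W=F^k\times\LL X$, with points $(t_1,\alpha_1,\dots,t_k,\alpha_k,\gamma)$. Only $k=2,3$ will be needed. Given an ordering $w=w_1\cdots w_k$ of $1,\dots,k$, insert the $\alpha_i$ into $\gamma$ one after another, beginning with $\alpha_{w_k}$ and ending with $\alpha_{w_1}$. The loop $\alpha_i$ is inserted at time $t_i$ by means of a link $v_i$ over $(\alpha_i(0),\gamma'(t_i))$, where $\gamma'$ is the loop built so far.

Let $U^w\subset W\times V^k$ be the space of all such data, with $v_i$ recorded in the $i$-th factor of $V^k$ whatever $w$ is. Let $\phi^w\colon U^w\to\LL X$ give the final loop. By Lemma \ref{lem:rules}, the projection $e_w\colon U^w\to W$ is a partial covering with support $U^w\cap(W\times C^k)$. Put
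$$T^w=\phi^w_*\,e_w^{\,\omega},$$
where $\omega$ is pulled back from $u\times\dots\times u\in H^{kd}(V^k,V^k\setminus C^k)$.

\begin{lemma}\label{lem:iterate}
Let $\xi_i\in H_{n_i}(F)$, and let $\kappa(w)$ be the Koszul sign of the ordering $w$ for the degrees $|\xi_i|=n_i-d$. There is a sign $\varepsilon$, independent of $w$, such that
$$\kappa(w)\,T_{\xi_{w_1}}\cdots T_{\xi_{w_k}}x=\varepsilon\,T^w(\xi_1\times\dots\times\xi_k\times x).$$
\end{lemma}

\begin{proof}
First let $w=1\cdots k$. The operator $T_{\xi_i}$ carries the sign $(-1)^{dn_i}$. By Lemma \ref{lem:rules}(ii), carrying the factors $\xi_1,\dots,\xi_{i-1}$ along while applying it costs $(-1)^{d(n_1+\dots+n_{i-1})}$. Parts (i) and (iii) combine the $k$ insertions into $T^w$. This proves the formula with $\varepsilon=(-1)^{d\sum_i(k+1-i)n_i}$.

For another ordering, apply this case to the permuted classes, and then restore the order of the factors of $F^k$ and $V^k$. Exchanging adjacent letters $i,j$ changes the sign just computed by $(-1)^{d(n_i+n_j)}$, the cross product of the $\xi$'s by $(-1)^{n_in_j}$, and $u\times\dots\times u$ by $(-1)^d$. The product of these three signs is $(-1)^{|\xi_i||\xi_j|}$.
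\end{proof}

\begin{proposition}\label{prop:local}
For all $a,b,c\in A$,
$$[\mu_a,\mu_b]=0\qquad\text{and}\qquad[[[\Delta,\mu_a],\mu_b],\mu_c]=0.$$
\end{proposition}

\begin{proof}
Fix one cocycle on $(V^k,V^k\setminus C^k)$ representing $u\times\dots\times u$, and write $\omega$ for its pullback to any $U^w$. On small simplices $T^w$ is induced by
$$s\longmapsto T^w(s)=\sum_{\tilde s}\phi^w_\#(\omega\cap\tilde s),$$
where $\tilde s$ runs over the lifts of $s$ to $U^w$ that meet $W\times C^k$.

An insertion at time $t$ reads and alters a loop only on $J_t$. Suppose that $w$ and $w'$ differ by exchanging adjacent letters $i,j$. Over the open subset of $W$ where $J_{t_i}\cap J_{t_j}=\emptyset$, the spaces $U^w$ and $U^{w'}$ are then the same subset of $W\times V^k$, and $\phi^w=\phi^{w'}$ there. We obtain an equality of chains:
\begin{equation}\label{eq:local}
T^w(s)=T^{w'}(s)\qquad\text{if } J_{t_i}\cap J_{t_j}=\emptyset\text{ throughout } s.
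\end{equation}

For the first identity take $\xi_1=[0]\times a$ and $\xi_2=[\frac12]\times b$. By Proposition \ref{prop:mult} and Lemma \ref{lem:iterate},
$$[\mu_a,\mu_b]x=\pm(T^{12}-T^{21})(\xi_1\times\xi_2\times x).$$
This vanishes by \eqref{eq:local}, since $J_0$ and $J_{1/2}$ are disjoint.

For the second take $\xi_1=[S^1]\times a$, $\xi_2=[0]\times b$ and $\xi_3=[\frac12]\times c$. Using Proposition \ref{prop:rot} as well, we find
$$[[[\Delta,\mu_a],\mu_b],\mu_c]x=\pm(T^{123}-T^{213}-T^{312}+T^{321})(\xi_1\times\xi_2\times\xi_3\times x).$$
Represent the last class by a cycle on which $t_2=0$ and $t_3=\frac12$. No arc $J_{t_1}$ meets both $J_0$ and $J_{1/2}$. After subdivision, then, every simplex $s$ of the cycle is small for all the $e_w$ and is of one of two kinds.
\begin{itemize}
\item The arc $J_{t_1}$ misses $J_0$ throughout $s$. Then the letters $1$ and $2$ can be exchanged, so $T^{123}(s)=T^{213}(s)$ and $T^{312}(s)=T^{321}(s)$.
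\item The arc $J_{t_1}$ misses $J_{1/2}$ throughout $s$. Then the letter $3$ can be moved past both of the others, so $T^{123}(s)=T^{312}(s)$ and $T^{213}(s)=T^{321}(s)$.
\end{itemize}
In either case the four terms cancel.
\end{proof}

\section{Batalin-Vilkovisky structure}\label{sec:BV}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Delta^2=0$, because addition $S^1\times S^1\to S^1$ sends the fundamental class of the torus into $H_2(S^1)=0$. Assume for now that $M$ is closed, so that $\mu_a\mathbf 1=a$ and $\Delta\mathbf 1=0$ by Lemma \ref{lem:unit}.

\smallskip\noindent\emph{The product.}
Applying $[\mu_a,\mu_b]=0$ to $\mathbf 1$ gives $a\circ b=(-1)^{|a||b|}b\circ a$. If a homogeneous operator $S$ satisfies $[S,\mu_c]=0$ for all $c$, then
$$Sc=S\mu_c\mathbf 1=(-1)^{|S||c|}\,c\circ S\mathbf 1=(S\mathbf 1)\circ c,$$
that is,
\begin{equation}\label{eq:unique}
S=\mu_{S\mathbf 1}.
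\end{equation}
For $S=\mu_a\mu_b$ this says $\mu_a\mu_b=\mu_{a\circ b}$, which is associativity.

\smallskip\noindent\emph{The Leibniz rule.}
By the definition of the bracket, $\ad_a=\{a,\,\cdot\,\}$ is the operator
$$\ad_a=(-1)^{|a|}\bigl([\Delta,\mu_a]-\mu_{\Delta a}\bigr),$$
and $\ad_a\mathbf 1=0$. By Proposition \ref{prop:local}, $[\ad_a,\mu_b]=(-1)^{|a|}[[\Delta,\mu_a],\mu_b]$ commutes with every $\mu_c$. So \eqref{eq:unique} gives $[\ad_a,\mu_b]=\mu_{\{a,b\}}$, which says that $\ad_a$ is a derivation. Commutativity of the product gives
$$\{a,b\}=-(-1)^{(|a|+1)(|b|+1)}\{b,a\},$$
so the bracket is a derivation in its first argument too.

\smallskip\noindent\emph{The Jacobi identity.}
This is a formal consequence \cite{Ko,G}, and we include the computation. From $\Delta^2=0$ we get $[\Delta,\ad_a]=\ad_{\Delta a}$. Thus both $\delta=\ad_a$ and $[\delta,\Delta]$ are derivations, and
\begin{align*}
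(-1)^{|b|}[\delta,\ad_b]&=\mu_{[\delta,\Delta]b}+(-1)^{|\delta|}[\Delta,\mu_{\delta b}]-\mu_{\delta\Delta b}\\
&=(-1)^{|\delta|}\bigl([\Delta,\mu_{\delta b}]-\mu_{\Delta\delta b}\bigr)=(-1)^{|b|}\ad_{\delta b}.
\end{align*}
Hence $[\ad_a,\ad_b]=\ad_{\{a,b\}}$. This finishes the proof for closed $M$.

\smallskip\noindent\emph{Noncompact manifolds.}
Each axiom is an identity in $\circ$ and $\Delta$ involving at most three classes. Fix such classes, and choose a proper smooth $G$-invariant function $f\colon M\to[0,\infty)$. Cycles have compact support, so for a large regular value $R$ the classes come from the algebra of $M'=\{f<R\}$. The hypersurface
$$M''=\{(p,r)\in M\times\R\mid f(p)+r^2=R\}$$
is a closed $G$-manifold containing $M'$ as the open subset $r>0$. As a regular level set, it has a $G$-invariant orientation extending that of $M'$.

Equivariant open embeddings that preserve orientation respect the Thom class, and hence both $\circ$ and $\Delta$. Form the difference of the two sides of the identity in the algebra of $M'$. Its image for $M''$ vanishes by the closed case. The inclusion $M'\to M$ factors through the equivariant projection $M''\to M$, so its image for $M$ vanishes as well.
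\end{proof}

\section{Computations}\label{sec:comp}

\begin{example}
Let $G$ be trivial and take $E$ to be a point. Then $\PP_GM=\LL M$, and $\theta$ and $\sigma$ are the identity. Definition \ref{def:product} becomes the description of the Chas-Sullivan product given in \cite{CJ}, with the sign convention of \cite[Section 2]{T}. (Both the Thom class and the displayed sign in \cite{T} differ from ours by $(-1)^d$.) So $A$ is the Chas-Sullivan BV-algebra, and we have also proved Theorem \ref{thm:CS} over $\Q$.
\end{example}

\begin{example}
Let $M$ be a positively oriented point. Then $\PP_GM$ is the set $G$ with the conjugation action, and $(H_*(\PP_GM),\bullet)$ is the group algebra $\Q[G]$. By \eqref{eq:transfer}, $\theta$ maps $A$ isomorphically onto the invariant elements, which form the center, and
$$\theta(a\circ b)=\theta\sigma(\theta a\bullet\theta b)=|G|\,\theta a\bullet\theta b.$$
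Hence $|G|\,\theta\colon A\to Z(\Q[G])$ is an isomorphism of algebras. The operator $\Delta$ vanishes for degree reasons.
\end{example}

\end{document}
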